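\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Diameter perfect codes in the Johnson scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gordon showed that $J(n,w)$ has no nontrivial 1-perfect code for $n<2^{250}$, and Etzion, Zhang and Zhong recently proved Delsarte's conjecture that it has no nontrivial perfect code at all. Etzion conjectured more generally that the only codes meeting the code--anticode bound in $J(n,w)$ are Steiner systems and their complements. In this paper we show that every code meeting this bound is a Steiner system, the complement of one, or a perfect code. Together with the theorem of Etzion, Zhang and Zhong, this proves Etzion's conjecture for every length, weight and minimum distance.
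\end{abstract}

\section{Introduction}

The vertices of the Johnson graph $J(n,w)$ are the $w$-subsets of an $n$-set, and the distance from $B$ to $B'$ is $|B\setminus B'|$. An {\em anticode} of diameter $D$ is a set of vertices with all distances at most $D$. Delsarte \cite{delsarte} showed that a code $\cC$ of minimum distance $D+1$ and an anticode $\cA$ of diameter $D$ satisfy
$$
|\cC|\,|\cA|\le \binom nw .
$$
Following Ahlswede, Aydinian and Khachatrian \cite{aak}, we call $\cC$ {\em diameter perfect} if equality holds for some $\cA$. These codes are also the $\beta(i)$ designs of Noda \cite{noda,bn}.

An $e$-perfect code is the special case in which $\cA$ is a sphere of radius $e$. A Steiner system $S(t,w,n)$ is also diameter perfect, with $\cA$ the family of $w$-sets through $t$ fixed points. So is its complement, obtained by complementing every block.

Gordon \cite{gordon}, building on Etzion and Schwartz \cite{es}, ruled out nontrivial 1-perfect codes for $n<2^{250}$. Etzion, Zhang and Zhong \cite{ezz} (see also \cite{zz}) have now ruled out all nontrivial perfect codes. Etzion \cite[Conjecture 1]{etzion} conjectured that Steiner systems and their complements are the only nontrivial diameter perfect codes. For anticodes other than spheres, the earlier work gives inequalities and divisibility conditions on the parameters \cite{aak,noda,bn}.

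In this paper we settle all of these other anticodes, and so prove Etzion's conjecture (Theorems~\ref{thm:new} and~\ref{thm:main}). The case of spheres is quoted from \cite{ezz}, and is used only in the last theorem.

An optimal anticode is described by two radii $r\le s$, which are equal for a sphere. When $r<s$ we will build an integer-weighted design from the code. Its existence forces $s-r$ consecutive integers to have a product dividing $s!$, once certain large prime powers are allowed for. Together with a Lloyd theorem, this disposes of $s>2r$. For the other cases we adapt the method that \cite{ezz,zz} use for radii at least two, which develops Gordon's idea of forcing prime powers into a short interval. No computer search is needed.

By taking complements we may assume $n\ge 2w$. Throughout, $\cC$ is a diameter perfect code with at least two words and minimum distance $D+1$, and $t=w-D\ge1$. We write $(z)_h=z(z+1)\cdots(z+h-1)$.

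\section{Regularity of Diameter Perfect Codes}

For $0\le j\le D$ and a set $T$ of size $t+2j$, let $\cF_j(T)$ consist of the $w$-sets $B$ with $|T\setminus B|\le j$. This is an anticode of diameter $D$, and we denote its size by $\Phi_j$.

\begin{theorem}[Ahlswede and Khachatrian \cite{ak}]
The largest size of an anticode of diameter $D$ is $\max_j\Phi_j$.
\end{theorem}

Let $r$ be the {\em least} index at which the maximum is attained, and put
$$
s=D-r,\qquad d=s-r,\qquad m=t+2r=w-d,\qquad N=n-m,
$$
$$
u=w-s=m-r,\qquad v=n-w-r=N-s .
$$
Then $|\cC|=\binom nw/\Phi$, where
\begin{equation}\label{eq:phi}
\Phi=\Phi_r=\sum_{i=0}^r\binom mi\binom N{i+d}.
\end{equation}
Each $\cF_j(T)$ contains at most one codeword, and the average number is $\Phi_j/\Phi$. So if $\Phi_j<\Phi$, some $\cF_j(T)$ contains no codeword. Taking $j=r$, we see that
\begin{equation}\label{eq:cover}
\text{for every $m$-set $T$ there is exactly one $c\in\cC$ with } |T\setminus c|\le r .
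\end{equation}
We say that $c$ {\em covers} $T$. The next two lemmas are essentially known \cite{aak,noda,es}, and we prove them in the form we need.

\begin{lemma}\label{lem:range}
If $r\ge1$, then $t\ge2$, $r\le s$, and
\begin{equation}\label{eq:range}
rv<(s+1)(u-1),\qquad su\le (r+1)(v-1).
\end{equation}
If the second inequality is strict, then $\Phi_{r+1}<\Phi$.
\end{lemma}

\begin{IEEEproof}
Comparing $\cF_r(T)$ with $\cF_{r-1}(T')$ for $T'\subset T$ gives
$$
\Phi_r-\Phi_{r-1}=\binom{m-2}{r}\binom Ns-\binom{m-2}{r-1}\binom N{s+1}
=\binom{m-2}{r-1}\binom Ns\left(\frac{u-1}{r}-\frac v{s+1}\right).
$$
This is positive, which is the first inequality. Since $u=t+r$ and $v\ge t+s$, we get $r(t-1)<(s+1)(t-1)$, so $t\ge2$ and $r\le s$. The same identity for $\Phi_{r+1}-\Phi_r$ gives the rest.
\end{IEEEproof}

If $r=0$, then (\ref{eq:cover}) says that $\cC$ is an $S(t,w,n)$. If $r=s$, it says that $\cC$ is $r$-perfect. Until Theorem~\ref{thm:new} we therefore assume
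$$
1\le r<s,
$$
and look for a contradiction. Define $V$ by $v=(s+1)(s+2)V$.

\begin{lemma}\label{lem:steiner}
We have
\begin{equation}\label{eq:steiner}
(s+1)_h\mid (v)_h\quad(h\le r+1),\qquad (r+1)_h\mid (u)_h\quad(h\le s+1).
\end{equation}
Moreover $2V$ is an integer, and $V$ is an integer unless $4\mid s$.
\end{lemma}

\begin{IEEEproof}
Fix $c\in\cC$, an $(s+1)$-set $P\subset c$, and an $(r+1)$-set $Q$ disjoint from $c$. The $m$-set $(c\setminus P)\cup Q$ is not covered by $c$. Any other codeword $c'$ meets $c$ in at most $t-1$ points. So it covers this set exactly when it is at distance $D+1$ from $c$, contains $Q$, and misses $P$. For fixed $P$ the sets $c'\setminus c$ thus form an $S(r+1,D+1,n-w)$, and for fixed $Q$ the sets $c\setminus c'$ form an $S(s+1,D+1,w)$. The divisibility conditions for these systems are (\ref{eq:steiner}).

Since $\Phi_{r-1}<\Phi$, some $(m-2)$-set $Y$ has $|Y\setminus c|\ge r$ for all $c\in\cC$. Apply (\ref{eq:cover}) to the $m$-sets containing $Y$. It shows that the sets $c\setminus Y$ with $|Y\setminus c|=r$ form an $S(2,s+2,N+2)$, so $s+2$ divides $(v-1)v$. By (\ref{eq:steiner}), $s+2$ also divides $v(v+1)$. Hence every prime power other than 2 that divides $s+2$ divides $v$. Finally, $s+1$ divides $v$ by (\ref{eq:steiner}).
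\end{IEEEproof}

\begin{corollary}\label{cor:V}
Let $r\ge3$. Then $V\ge2$. If $s\le 8$ then $V\ge3$, and if $s=4$ then $V\ge19/2$.
\end{corollary}

\begin{IEEEproof}
If $s=4$, then $15\mid v$, and (\ref{eq:steiner}) gives $v\equiv0,5,6\pmod 7$ and $v\equiv0,5,6,7\pmod 8$. The least solution is $v=285$.

Now let $s\ge5$. The number $V(v+1)(v+2)/(s+3)$ is an integer, and $v\equiv 2V\pmod{s+3}$. For $V=\frac12,1,\frac32,2$, it follows that $s+3$ divides $6,12,60,60$ respectively. Half-integers need $4\mid s$, and $V=\frac52$ with $s=8$ would need $11\mid210$. The possible exceptions are therefore $(s,v)=(9,110)$, $(12,273)$ and $(7,144)$. Each violates (\ref{eq:steiner}) with $h=4$.
\end{IEEEproof}

Next we prove a Lloyd theorem. For perfect codes the factorization (\ref{eq:factor}) is in \cite{ezz}, and a regularity theorem for $\beta(i)$ designs is announced in \cite{bn}. Let
$$
a=N-m+1=v-u+d+1,\qquad \lambda(x)=x(x+a).
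$$

\begin{theorem}\label{thm:lloyd}
There are integers $1\le x_1<\cdots<x_r<m$ such that
\begin{equation}\label{eq:hahn}
\prod_{i=1}^r\bigl(\lambda(x_i)-\lambda(x)\bigr)
=(d+1)_r(u)_r\sum_{h=0}^r\frac{(-r)_h(-x)_h(x+a)_h}{(d+1)_h(1-m)_h\,h!}
\end{equation}
identically in $x$. They satisfy
\begin{equation}\label{eq:factor}
r!\,s!\,\Phi=(n-w+1)_d\prod_{i=1}^r(m-x_i)(N+1+x_i),
\end{equation}
and
\begin{equation}\label{eq:regular}
\Phi\ \Big|\ \binom{n-w+k}{k}\qquad\text{for } x_r+d+1\le k\le w .
\end{equation}
\end{theorem}

\begin{IEEEproof}
For $0\le i\le r$, let $\cC_i$ be the family of $m$-sets $T$ whose covering codeword $c$ has $|T\setminus c|=i$. In $J(n,m)$, a member of $\cC_i$ has $e_i=i(i+d)$ neighbors in $\cC_{i-1}$. If $i<r$, it has $b_i=(m-i)(n-w-i)$ neighbors in $\cC_{i+1}$. Its other neighbors are in $\cC_i$, because adjacent sets with different covering codewords must both lie in $\cC_r$.

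So the Laplacian $\Delta$ of $J(n,m)$ acts on the functions that are constant on each $\cC_i$, by
$$
(\Delta f)_i=b_i(f_i-f_{i+1})+e_i(f_i-f_{i-1}),\qquad b_r=0 .
$$
This tridiagonal matrix has $r+1$ distinct eigenvalues, one of which is $0$. The eigenvalues of $\Delta$ are $j(n+1-j)$ for $0\le j\le m$. Writing $j=m-x_i$, the $r$ nonzero ones that occur here are
$$
(m-x_i)(N+1+x_i)=m(N+1)-\lambda(x_i).
$$

In the coordinates $f_i-f_{i-1}$, for $1\le i\le r$, the operator $m(N+1)-\Delta$ is again tridiagonal. It is similar to the symmetric tridiagonal matrix $L$ with
\begin{equation}\label{eq:L}
L_{ii}=g_i+g'_{i-1},\qquad L_{i,i+1}=\sqrt{g_ig'_i},\qquad
g_i=(i+d)(m-i),\quad g'_i=i(n-w-i).
\end{equation}
This is the recurrence matrix of the dual Hahn polynomials with parameters $(d,\,v-u,\,m-1)$; see \cite[Section 9.6]{kls}. That gives (\ref{eq:hahn}), and putting $x=0$ shows that $x_1\neq0$.

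The product of the nonzero eigenvalues of the first matrix is the sum of its principal minors of order $r$. This sum is
$$
\sum_{i=0}^r b_0\cdots b_{i-1}\,e_{i+1}\cdots e_r
=e_1\cdots e_r\sum_{i=0}^r\frac{|\cC_i|}{|\cC_0|}
=\frac{r!\,s!}{d!}\cdot\frac{\Phi}{\binom Nd},
$$
since $|\cC_0|=|\cC|\binom wd$. This proves (\ref{eq:factor}).

Finally, the indicator function of $\cC_0$ is orthogonal to the eigenspaces with $1\le j<m-x_r$. So $\cC_0$ is a design of strength $m-x_r-1$ \cite{delsarte}. It consists of the $m$-subsets of the codewords, each occurring once, so $\cC$ is a design of that strength too. Counting the codewords through a $(w-k)$-set gives (\ref{eq:regular}).
\end{IEEEproof}

Put
$$
H=x_r+d,\qquad \rho=\sqrt{\frac{r(d+2)}{s+1}} .
$$
Note that $\rho\ge1$, and that $\rho$ is nondecreasing in $s$ for fixed $r$. Inequality (\ref{eq:u}) and Corollary~\ref{cor:13} below are versions of results that Bannai and Noda \cite{bn} obtained by counting.

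\begin{lemma}\label{lem:roots}
We have $x_1\ge2$, $\lambda(x_r)<4rv$, and
\begin{equation}\label{eq:u}
u>(r+\rho)(s+1)V=\frac{r+\rho}{s+2}\,v .
\end{equation}
If $V\ge1$, then $H<2\sqrt{rv}$.
\end{lemma}

\begin{IEEEproof}
At $x=1$ the sum in (\ref{eq:hahn}) is
$$
\frac{(s+1)(u-1)-rv}{(d+1)(m-1)}>0,
$$
so $x_1\ge2$. The sum is therefore nonnegative at $x=2$, where it equals
$$
\frac{(s+1)(s+2)}{(d+1)(d+2)(m-1)(m-2)}\Bigl[k(k-1)-r(d+2)V\bigl((s+1)V+1\bigr)\Bigr]
$$
with $k=u-1-r(s+1)V$. By (\ref{eq:range}) we have $k>0$. Hence $k>\rho(s+1)V$, which gives (\ref{eq:u}).

In particular $u>s$. So in (\ref{eq:L}) we have $g_i\le su$ for $i\le r$, and $g'_i\le(r-1)(v+1)$ for $i<r$. Every row sum of $L$ is then at most $2su+2(r-1)(v+1)$, which is less than $4rv$ by (\ref{eq:range}).

If $V\ge1$, then $u/(r+1)>s+1\ge d+2$, and (\ref{eq:range}) gives
$$
a-2d\ge(d-1)\left(\frac u{r+1}-1\right)+1\ge d^2 .
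$$
Hence $H^2\le\lambda(x_r)$.
\end{IEEEproof}

\begin{corollary}\label{cor:13}
If $r\ge3$ and $s>2r$, then $s\le13$.
\end{corollary}

\begin{IEEEproof}
Combining (\ref{eq:range}) and (\ref{eq:u}) gives $s(\rho-1)<2(r+1)$, and the left side increases with $s$. For $r=3,4,5,6$ the inequality fails at $s=14$. For $r\ge7$ it fails at $s=2r+1$, where $\rho>2.09$.
\end{IEEEproof}

\section{Divisors of $\Phi$}

For a positive integer $M$, let
$$
\gamma(M)=\prod_{p^i\mid M,\ p^i>w}p ,
$$
where the product is over prime powers. The following lemma is Gordon's carry argument \cite{gordon}, in a form close to that of \cite{ezz}.

\begin{lemma}\label{lem:gcd}
Let $1\le X\le(w+1)/2$, and let $G$ be the greatest common divisor of the numbers $\binom{n-w+k}{k}$ for $X\le k\le w$. Then $G$ divides $\prod_{k=1}^X\gamma(n-w+k)$.
\end{lemma}

\begin{IEEEproof}
Put $Z=n-w+X$. By Pascal's rule and downward induction on $j$, the number $G$ divides $\binom{j+k}{k}$ whenever $j\le n-w$, $k\le w$ and $j+k\ge Z$. In particular it divides $\binom Zk$ for $X\le k\le w$. By Kummer's theorem, the exponent of a prime $p$ in $\binom Zk$ is the number of $i$ with $(k\bmod p^i)>(Z\bmod p^i)$.

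Let $P$ be the least power of $p$ exceeding $w$, and let $b=Z\bmod P$. If $X\le b\le w$, then $k=b$ shows that $p\nmid G$. Otherwise let $k$ be the largest multiple of $P/p$ not exceeding $w$. Then $k>w/2$, so $k\ge X$. An index $i$ now counts only if $p^i\ge P$ and $(Z\bmod p^i)<k$. In that case $b<X$, and $p^i$ divides $Z-b$, which lies in $(n-w,Z]$.
\end{IEEEproof}

From now on let
$$
Z=n-w+H+1=N+1+x_r,\qquad I=(n-w,Z].
$$
Taking $X=H+1$ and using (\ref{eq:regular}), we get

\begin{corollary}\label{cor:short}
If $2H<w$ and $Z\le2w+1$, then $\Phi$ is squarefree, and every prime dividing $\Phi$ has a power in $I$.
\end{corollary}

The factor $(n-w+1)_d=(v+r+1)\cdots(v+s)$ in (\ref{eq:factor}) is absent for perfect codes. It obeys a much stronger condition.

\begin{theorem}\label{thm:window}
The integer
$$
\prod_{k=r+1}^{s}\frac{v+k}{\gamma(v+k)}
$$
divides $s!$.
\end{theorem}

\begin{IEEEproof}
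The unitriangular system
$$
\sum_{i=j}^r y_i\binom{n-w-j}{i-j}\binom d{i-j}(i-j)!=\frac{s!}{(j+d)!},\qquad 0\le j\le r,
$$
has an integer solution $y_0,\ldots,y_r$. Give a $w$-set $B$ the weight $F(B)=i!\,y_i$ if it is at distance $i\le r$ from a codeword, which is then unique. Otherwise let $F(B)=0$.

Let $T$ be an $m$-set and $c$ a codeword with $|T\setminus c|=j$. The number of $w$-sets $B\supset T$ at distance $i$ from $c$ is $\binom{n-w-j}{i-j}\binom{j+d}{i}$, which vanishes if $i<j$. So only the codeword covering $T$ contributes to the total weight above $T$, and the choice of the $y_i$ gives
$$
\sum_{B\supset T}F(B)=\frac{s!}{d!}.
$$
Now let $d\le k\le w$, and sum this over all $T$ containing a fixed $(w-k)$-set $K$. We obtain
$$
\sum_{B\supset K}F(B)=\frac{s!}{d!}\binom{n-w+k}{k-d}\bigg/\binom kd
=\frac{s!}{(n-w+1)_d}\binom{n-w+k}{k}.
$$
The left side is an integer. Since $w=u+s>2d$, Lemma~\ref{lem:gcd} applies with $X=d$ and gives the theorem.
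\end{IEEEproof}

To apply this we first bound $s$ when $r\le2$.

\begin{lemma}\label{lem:r1}
If $r=1$, then $s\le5$ and $v<(1+s/3)u$.
\end{lemma}

\begin{IEEEproof}
Here $\lambda(x_1)=su$. Suppose that $x_1=2$, so that $2(N+2)=(s+2)(m-1)$. By (\ref{eq:factor}) and (\ref{eq:regular}),
$$
\frac1\Phi\binom{N+3}{s+2}=\frac{N+1}{s+1}\cdot\frac{m-1}{2(m-2)}
$$
is an integer. So $m-2$ divides the integer $(N+1)/(s+1)$. That integer is less than $m-2$ because $m\ge4$, a contradiction.

Hence $x_1\ge3$, and $v-u<a<su/3$. By (\ref{eq:range}) we also have $v-u>(s-2)u/2$, so $s<6$.
\end{IEEEproof}

\begin{lemma}\label{lem:r2}
If $r=2$, then $s\le9$.
\end{lemma}

\begin{IEEEproof}
For $r=2$, (\ref{eq:hahn}) says that
\begin{equation}\label{eq:r2}
\lambda(x_1)+\lambda(x_2)=a+1+2su,\qquad \lambda(x_1)\lambda(x_2)=s(s-1)u(u+1).
\end{equation}
Suppose that $s\ge10$. Put $S=x_1+x_2-1$, $P=x_1x_2$, $g=x_2-x_1$ and $Y=su$. By (\ref{eq:u}) we have $u>3(s+1)/2$, so $Y\ge170$.

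The first equation reads $aS=2Y+1-x_1^2-x_2^2$. Since $a>(s-3)u/3$ by (\ref{eq:range}), we get $S<6s/(s-3)<9$. Eliminating $a$ from the second equation gives
$$
S^2(u-s+1)=(S^2-4P)Y+2P(g^2+S-1)+\frac{P(x_1-1)(x_2-1)(g^2-1)}{Y}.
$$

There are nine pairs $2\le x_1<x_2$ with $S\le8$. For those other than $(2,6)$ and $(2,7)$, the right side is at most $-4Y+576+1440/Y<0$, while the left side is positive. For $(2,7)$ we get $64u>8su$, which is false. For $(2,6)$ we get
$$
49(u-s+1)=Y+528+900/Y ,
$$
so $Y\in\{180,225,300,450,900\}$. Only $Y=450$ makes the right side a multiple of 49. It gives $s(s+19)=450$, which has no integer solution.
\end{IEEEproof}

\begin{theorem}\label{thm:left}
Either $(r,s)$ is $(2,3)$ or $(3,4)$, or else $r\ge4$ and $s\le2r$.
\end{theorem}

\begin{IEEEproof}
By Corollary~\ref{cor:13} and Lemmas~\ref{lem:r1} and~\ref{lem:r2}, the other possible pairs are those listed below. For these, (\ref{eq:u}) and Lemma~\ref{lem:r1} give $v<\theta u$, and hence $N<\theta w$, with
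$$
\theta=2\ \text{ for } (1,2),(1,3),(3,5),\qquad \theta=4\ \text{ for } (2,9),(3,12),(3,13),\qquad \theta=3\ \text{ otherwise}.
$$
Let $M=v+k$ with $r<k\le s$. We use Theorem~\ref{thm:window} together with two remarks.
\begin{enumerate}
\item If $M$ has a divisor $g\ge\theta$, then $M/g<w$, so only primes dividing $g$ can divide $\gamma(M)$.
\item If $p^j$ is the exact power of $p$ dividing $s!$, and $w\ge p^{j+1}$, then $p\nmid\gamma(M)$. Otherwise $p^{j+1}$ would divide $M/\gamma(M)$.
\end{enumerate}
In each of the following cases these remarks give $\gamma(M)=1$, so that $M\mid s!$. The congruences on $v$ come from Lemma~\ref{lem:steiner}.
\begin{itemize}
\item $s=2,3$ and $r=1$. Take $M=v+2\equiv2\pmod4$. Then $M\ge14>s!$.
\item $s=4,5$ and $r=1,2$. Take $M=v+3$, a multiple of 3, and note that $w>9$. For $s=4$ we have $M\ge18$ and $M\equiv3\pmod{15}$, so $M\nmid24$. For $s=5$, $M$ is odd and at least 45, so $M\nmid120$.
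\item $s=5$ and $r=3$. Take $M=v+4$, which is even, and note that $w>16$. Since $M\ge46$ is prime to 3, $M\nmid120$.
\item $s=6$ and $r=2,3$. Take $M=v+4=4(14V+1)$. Then $14V+1$ divides 45, so $v=56$. This violates (\ref{eq:steiner}) with $h=3$.
\item $s=7$ and $r=2,3$. Take $M=v+6=6(12V+1)$. Then $12V+1$ divides 35, which is impossible.
\item $s=8$ and $r=2,3$. Here $45\mid v$. If $v$ is odd, take $M=v+6$, which must then divide 21. If $v$ is even, then $w>25$, and $M=v+5$ must divide 35. Both are impossible.
\item $s=9$ and $r=2,3,4$. Take $M=v+5=5(22V+1)$, and note that $w>25$. Then $22V+1$ divides 567, which is impossible.
\item $s=13$ and $3\le r\le6$. Take $M=v+7=7(30V+1)$, and note that $w>49$. Then $30V+1$ divides 143, which is impossible.
\end{itemize}
For the last three values of $s$ we use three numbers $M$ at once.
\begin{itemize}
\item $s=10$ and $r=3,4$, or $s=11$ and $r=3,4,5$. Here $12\mid v$, so each of $v+6$, $v+8$, $v+9$ is a multiple of 3 or 4. The product of their values of $\gamma$ is at most 12, so $v^3<12\,s!$. For $s=10$ this leaves $v=132,264$, and both violate (\ref{eq:steiner}) with $h=3$. For $s=11$ it gives $V\le5$, and the same condition leaves only $v=468$. But then $v+6=6\cdot79$, and $79\nmid 11!$.
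\item $s=12$ and $r=3,4,5$. If $r\ge4$, three of the numbers $M$ are multiples of 3 or 4. If $r=3$, three of them are multiples of 4 or 5. In both cases $v^3<20\cdot12!$, so $v<2124$. Since $91\mid v$, (\ref{eq:steiner}) with $h\le4$ leaves $v=910,1183,2093$. These are excluded by $v+7=7\cdot131$, $v+7=70\cdot17$ and $v+11=8\cdot263$ respectively.
\end{itemize}
\end{IEEEproof}

\section{Powers in Short Intervals}

The arguments of this section follow the plan used for perfect codes in \cite{ezz,zz}. We find small primes dividing $\Phi$, and compare their powers in $I$ with the other prime powers there. We need the following case of \cite[Corollary 2]{laurent}.

\begin{lemma}[Laurent]\label{lem:laurent}
Let $p\neq q$ be primes and $\alpha,\beta$ positive integers. Put $p^*=\max(1,\log p)$, $q^*=\max(1,\log q)$ and $b=\alpha/q^*+\beta/p^*$. Then
$$
\log|\alpha\log p-\beta\log q|\ge-25.2\,\max(\log b+0.38,\,10)^2\,p^*q^* .
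$$
\end{lemma}

\begin{lemma}\label{lem:23}
$(r,s)\ne(2,3)$.
\end{lemma}

\begin{IEEEproof}
Suppose otherwise. By Lemma~\ref{lem:steiner},
$$
20\mid v,\qquad 3\mid u,\qquad 4\mid u(u+1),\qquad 5\mid u(u+1)(u+2),
$$
and (\ref{eq:range}) gives $u\le v-1$.

If $u=v-1$, then (\ref{eq:r2}) gives $(\lambda(x_2)-\lambda(x_1))^2=4(3v^2+1)$. The values of $v$ making $3v^2+1$ a square are $0,1,4,15,\ldots$, with $v_{k+1}=4v_k-v_{k-1}$. Modulo 15 they repeat the pattern $0,1,4,0,11,14$. So $5\mid v$ implies $3\mid v$, which contradicts $3\mid u$.

Hence $u<v-1$. By Lemma~\ref{lem:range}, some $(m+2)$-set $Y$ has $|Y\setminus c|\ge4$ for all $c\in\cC$. Let $n_i$ be the number of codewords with $|Y\setminus c|=i$. Applying (\ref{eq:cover}) to the $m$-subsets of $Y$ gives $n_4=(u+3)(u+4)/12$, so $4\mid u$. Applying it to the $m$-sets with exactly one point outside $Y$ gives
$$
\binom{m+2}{3}(v+1)=\bigl(4(v+1)+18u\bigr)n_4+40\,n_5 ,
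$$
that is, $20\,n_5=n_4\,u(v-8)$. So $5\mid u(u+3)(u+4)$, and therefore $60\mid u$. Now $m\equiv2$ and $N\equiv3\pmod{20}$, and (\ref{eq:phi}) gives $10\mid\Phi$.

By Lemma~\ref{lem:roots}, $v<1.56u$ and $H<\sqrt{8v}$. Since $u\ge60$ and $v\ge80$, Corollary~\ref{cor:short} applies, and $Z<1.5v$. So $I$ contains powers $2^\alpha$ and $5^\beta$, and
$$
\Lambda=|\alpha\log2-\beta\log5|<\sqrt{8/v}<3.5\cdot5^{-\beta/2}.
$$
Lemma~\ref{lem:laurent}, with $b<2.5\beta+1$, gives $\beta\le5041$.

The fractions $9297/4004$ and $20087/8651$ are consecutive convergents of $\log_25=2.321928094887\ldots$. Hence
$$
\Lambda\ge|9297\log2-4004\log5|>6\cdot10^{-5},
$$
and so $\beta\le13$. The consecutive convergents $7/3$ and $65/28$ then give $\Lambda\ge\log(128/125)$, so $\beta\le6$. For $\beta=4,5,6$ no power of 2 is within $\sqrt{8\cdot5^\beta}$ of $5^\beta$. Thus $5^\beta=125$, which forces $u=60$ and $v=80$. But then $Z<109$, a contradiction.
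\end{IEEEproof}

For the rest of the argument we may assume that $(r,s)=(3,4)$, or that $r\ge4$ and $s\le2r$. Corollary~\ref{cor:V} applies, and $\rho\ge\sqrt{3r/(r+2)}$.

\begin{lemma}\label{lem:hyp}
We have $2H<w$ and $Z\le2w+1\le2.2u$.
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:u}),
$$
\frac{u^2}{v}>(r+\rho)^2\,V\,\frac{s+1}{s+2}\ge16r .
$$
For the second inequality, use $V\ge19/2$ if $r=3$, and $V\ge3$ if $r=4,5$ and $s\le8$. Otherwise use $V\ge2$, with $\rho\ge\sqrt3$ if $r=5$ and $\rho\ge3/2$ if $r\ge6$. Hence $2H<4\sqrt{rv}<u<w$.

Next, (\ref{eq:u}) gives $(s+1)u>rv$ and
$$
2u-v>(r-d-2+2\rho)(s+1)V\ge3(s+1).
$$
Indeed $r-d-2+2\rho\ge3/2$ unless $r=d=4$, and in that case it exceeds 1 and $V\ge3$. If $Z\ge2w+2$, then $x_r\ge2u-v+s+1$ and $x_r+a>u$. This gives $\lambda(x_r)>4(s+1)u>4rv$, contrary to Lemma~\ref{lem:roots}.

Finally, (\ref{eq:u}) gives $u>10(s+1)$, so $2w+1\le2.2u$.
\end{IEEEproof}

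So $\Phi$ is squarefree, and each prime $p\mid\Phi$ has a power $p^{\alpha_p}$ in $I$. Note also that $Z<3v$, since $w\le v+r$.

\begin{lemma}\label{lem:cap}
At most one prime $p\ge5$ dividing $\Phi$ has $\alpha_p>3000r^2$.
\end{lemma}

\begin{IEEEproof}
If $d\ge2$, one of $v+r+1,\ldots,v+s$ is an even number $M\le2w$. Then $\gamma(M)\le2$, so $v<2\,s!$ by Theorem~\ref{thm:window}. Hence $\alpha_p\le\log_5(6\,s!)\le s^2\le4r^2$ for all $p\ge5$.

Now let $d=1$. We first find a prime $q\le r+3$ dividing $\Phi$. If $r\ne4$, let $Q\ge4$ be a prime power dividing $r+2$. If $r=4$, let $Q=7$. Let $q$ be the prime dividing $Q$, and write
$$
m=Qm_1+m_0,\qquad N=QN_1+N_0,\qquad r=Qr_1+r_0,
$$
with remainders in $[0,Q)$. By Lemma~\ref{lem:steiner}, in the first case $r_0=Q-2$, $N_0=Q-1$ and $m_0\in\{Q-3,Q-2\}$. In the second case $r_0=4$, $N_0=5$ and $m_0\in\{2,3,4\}$. In both cases $m_0\le r_0\le Q-2$ and $m_0+N_0\ge Q$. Lucas' theorem and Vandermonde's identity, applied to (\ref{eq:phi}), give
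$$
\Phi\equiv\binom{m_0+N_0}{m_0+1}\sum_{i=0}^{r_1}\binom{m_1}{i}\binom{N_1}{i}\pmod q .
$$
The first factor is divisible by $q$, by Kummer's theorem. So some power $q^\beta$ lies in $I$.

Suppose that $p\ge5$, $p\neq q$ and $\alpha=\alpha_p>3000r^2$. Then
$$
|\alpha\log p-\beta\log q|<2\sqrt{r/v}<p^{-0.49\alpha}.
$$
Lemma~\ref{lem:laurent}, with $b<3\alpha$, gives $\alpha<52\log(r+3)\,(\log(3\alpha)+0.38)^2$. This is false for $r\ge3$ and $\alpha>3000r^2$.
\end{IEEEproof}

Let $\sigma$ be the smaller of
$$
\sum_{\substack{3\le\ell\le\log_5Z\\ \ell\text{ prime}}}\frac1\ell
\qquad\text{and}\qquad \log\log(3000r^2)-0.23 .
$$
Put $\epsilon=0$ for $r\le24$ and $\epsilon=r^{1/6}/4$ for $r\ge25$, and let
$$
E=\frac12\left\lceil\frac{\sqrt r}2\right\rceil+\sigma+\epsilon,\qquad
R(r)=\log\bigl(6\,r!\,(r+1)!\bigr)+\frac12+\sqrt{2r}.
$$

\begin{theorem}\label{thm:ineq}
We have
\begin{equation}\label{eq:main}
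r\log u<R(r)+E\log(2.2u).
\end{equation}
\end{theorem}

\begin{IEEEproof}
We bound the product of the primes dividing $\Phi$. The primes 2 and 3 contribute at most 6.

A prime with $\alpha_p=1$ exceeds $w$. By (\ref{eq:factor}), it is one of the numbers $N+1+x_i$, or one of the odd numbers among $n-w+1,\ldots,N$. So there are at most $s-\lfloor d/2\rfloor$ such primes.

For any other $p\ge5$, choose a prime $\ell\mid\alpha_p$. Then $p^{\alpha_p}$ is an odd $\ell$th power in $I$, and $p\le Z^{1/\ell}$. The integers of $I$ exceed $v$ and differ by less than $2\sqrt{rv}$, while distinct odd $\ell$th powers among them differ by more than $2\ell v^{1-1/\ell}$. So $I$ contains at most $\lceil\sqrt r/2\rceil$ odd squares. For $\ell\ge3$ it contains fewer than $1+r^{1/6}/\ell$ odd $\ell$th powers, since $v>r^2$. In particular it contains at most one when $r\le24$.

Rosser and Schoenfeld \cite[Theorem 5]{rs} showed that
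$$
\sum_{\ell\le K,\ \ell\text{ prime}}\frac1\ell<\log\log K+0.2615+\frac1{2\log^2K}\qquad(K\ge286).
$$
We apply this with $K=3000r^2$, noting that the exceptional prime in Lemma~\ref{lem:cap} is at most $Z^{1/K}$. Since $\sum 1/\ell^2<1/4$ over the odd primes, the primes $p\ge5$ with $\alpha_p\ge2$ have product at most $Z^E$.

The last term of (\ref{eq:phi}) now gives
$$
\frac{u^r(v+1)^s}{r!\,s!}<\Phi\le6\,Z^{s-\lfloor d/2\rfloor+E}.
$$
Because $Z>v>2s^2$, we have $s!\le(r+1)!\,Z^{\lfloor d/2\rfloor}$ and
$$
s\log\frac Z{v+1}<\frac{s\,(r+2\sqrt{rv})}{v}<\frac12+\sqrt{2r}.
$$
Together with $Z\le2.2u$, these give (\ref{eq:main}).
\end{IEEEproof}

\section{The Classification}

It remains to check that (\ref{eq:main}) never holds. In each case below $E<r$, so it is enough to show that (\ref{eq:main}) fails at a lower bound for $u$ and an upper bound for $E$.

By (\ref{eq:u}) and Corollary~\ref{cor:V}, we have $u>u_0=2(r+1)(r+2)$. The estimate $k!\le(k+1)^{k+1}e^{-k}$ gives
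$$
r\log u_0-R(r)>\varphi(r),\qquad\text{where }\ \varphi(r)=2.69r-1.3-3\log(r+2)-\sqrt{2r}.
$$

Suppose first that $r\ge25$. Then $E\le\sqrt r$. The function $\varphi(r)/\sqrt r-\log(2.2u_0)$ is increasing, and exceeds $1.7$ at $r=25$. So (\ref{eq:main}) fails.

For $3\le r\le24$ we distinguish three ranges of $Z$.

\begin{enumerate}
\item Let $Z<5^5$, so that $\sigma\le1/3$. For $8\le r\le16$ we have $E\le4/3$, and for $17\le r\le24$ we have $E\le11/6$. With these bounds, $\varphi(r)-E\log(2.2u_0)$ is increasing on each range, and is positive at $r=8$ and $r=17$. For $r\le7$, Table~\ref{tab:small} shows that (\ref{eq:main}) contradicts (\ref{eq:u}).

\item Let $5^5\le Z<5^{23}$, so that $\sigma<0.956$ and $\log u>7.25$. Then (\ref{eq:main}) implies $7.25r-R(r)<8.04E$. The left side increases with $r$ for $r\le24$, so we need only check $r=3$ and the values $r=5,17$ where $\lceil\sqrt r/2\rceil$ increases. There the left side exceeds $12.0$, $19.4$ and $45$, while the right side is below $11.8$, $15.8$ and $19.8$.

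\item Let $Z\ge5^{23}$, so that $\log u>36.2$. Then (\ref{eq:main}) implies $36.2r-R(r)<37E$. For $r=3$, $r=4$ and $5\le r\le24$, we have $E<2.6$, $E<3$ and $E<4$ respectively. The left side exceeds $98$, $131$ and $164$ respectively, so the inequality fails.
\end{enumerate}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$r$ & 3 & 4 & 5 & 6 & 7\\ \hline
upper bound for $R(r)$ & 9.712 & 13.086 & 16.821 & 20.861 & 25.164\\
upper bound for $E$ & $5/6$ & $5/6$ & $4/3$ & $4/3$ & $4/3$\\
upper bound for $u$ from (\ref{eq:main}) & 120 & 77 & 131 & 110 & 103\\
lower bound for $u$ from (\ref{eq:u}) and Corollary~\ref{cor:V} & 206 & 97 & 134 & 120 & 153\\
\hline
\end{tabular}
\end{center}
\caption{Bounds for Small $r$ when $Z<5^5$}\label{tab:small}
\end{table}

So the assumption $1\le r<s$ is impossible, and by Lemma~\ref{lem:range} either $r=0$ or $r=s$. We have proved

\begin{theorem}\label{thm:new}
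Every diameter perfect code in a Johnson scheme is a Steiner system, the complement of a Steiner system, or a perfect code.
\end{theorem}

Etzion, Zhang and Zhong \cite[Theorem 1.1]{ezz} proved that a perfect code in $J(n,w)$ is a single word, the whole space, or a pair of complementary words with $n=2w$ and $w$ odd. The last two are the Steiner systems $S(w,w,n)$ and $S(1,w,2w)$. Their result and Theorem~\ref{thm:new} therefore give Etzion's conjecture.

\begin{theorem}\label{thm:main}
For all $n$ and $w$, a code in $J(n,w)$ with at least two words is diameter perfect if and only if it is a Steiner system or the complement of a Steiner system.
\end{theorem}

\begin{thebibliography}{13}

\bibitem{aak} R.~Ahlswede, H.~K. Aydinian and L.~H. Khachatrian, ``On perfect codes and related concepts,'' {\em Des. Codes Cryptogr.}, vol.~22, pp.~221--237, 2001.

\bibitem{ak} R.~Ahlswede and L.~H. Khachatrian, ``The complete intersection theorem for systems of finite sets,'' {\em European J. Combin.}, vol.~18, pp.~125--136, 1997.

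\bibitem{bn} E.~Bannai and R.~Noda, ``Some bounds for the number of blocks III,'' {\em Discrete Math.}, vol.~339, 2016; arXiv:1404.3821.

\bibitem{delsarte} P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' {\em Philips Res. Rep. Suppl.}, no.~10, 1973.

\bibitem{etzion} T.~Etzion, ``Non-binary diameter perfect constant-weight codes,'' {\em IEEE Trans. Inform. Theory}, vol.~68, 2022; arXiv:2109.00613.

\bibitem{es} T.~Etzion and M.~Schwartz, ``Perfect constant-weight codes,'' {\em IEEE Trans. Inform. Theory}, vol.~50, pp.~2156--2165, 2004.

\bibitem{ezz} T.~Etzion, X.~Zhang and W.~Zhong, ``There are no nontrivial perfect codes in the Johnson scheme,'' preprint, arXiv:2609.23128, 2026.

\bibitem{gordon} D.~M. Gordon, ``Perfect single error-correcting codes in the Johnson scheme,'' {\em IEEE Trans. Inform. Theory}, vol.~52, pp.~4670--4672, 2006.

\bibitem{kls} R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw, {\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer, 2010.

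\bibitem{laurent} M.~Laurent, ``Linear forms in two logarithms and interpolation determinants II,'' {\em Acta Arith.}, vol.~133, pp.~325--348, 2008.

\bibitem{noda} R.~Noda, ``Some bounds for the number of blocks,'' {\em European J. Combin.}, vol.~22, pp.~91--94, 2001.

\bibitem{rs} J.~B. Rosser and L.~Schoenfeld, ``Approximate formulas for some functions of prime numbers,'' {\em Illinois J. Math.}, vol.~6, pp.~64--94, 1962.

\bibitem{zz} X.~Zhang and W.~Zhong, ``The last seven open radii for perfect codes in the Johnson scheme,'' preprint, arXiv:2609.23368, 2026.

\end{thebibliography}

\end{document}
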